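\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Planar power-law systems: \\ Global stability and the cyclicity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Boros, Hofbauer, M\"uller, and Regensburger determined the planar S-systems (two binomials with real exponents) that are globally stable for all positive coefficients.
We solve this problem for planar power-law systems with any number of monomials, and also for planar generalized Lotka--Volterra systems.
For planar S-systems, we further find the exact cyclicity of every isolated equilibrium. It is at most two.
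\end{abstract}

\section{Introduction}

In a power-law system, the rate of change of each positive variable is a sum of monomials with real exponents and prescribed signs.
Such systems are the basic models of Savageau's biochemical systems theory~\cite{savageau}.
Those with one positive and one negative monomial per equation are called S-systems.
Since the coefficients are rarely known, one looks for properties that hold whatever their values are.

Boros, Hofbauer, M\"uller, and Regensburger~\cite[Theorem~3]{BHMR} found all exponents for which a planar S-system is globally stable for all coefficients.
Their proof uses that the nullclines are straight lines in logarithmic coordinates and that the equilibrium is given by linear algebra.
Both facts fail for more monomials.
In that setting, sufficient conditions have been obtained from Lyapunov functions, by Hern\'andez-Bermejo~\cite{HB} and by Rojas La Luz, Craciun, and Yu~\cite{RCY}, and from Dulac functions for particular networks, by Boros and Hofbauer~\cite{BHosc}.

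The authors of~\cite{BHMR} also listed the centers of planar S-systems.
They asked how many limit cycles can bifurcate from a center when the number of monomials is fixed, and showed that two binomials allow at least two.
Later, Boros and Hofbauer~\cite{BHperm} constructed a planar S-system with three limit cycles.
For recent lower bounds concerning systems with four monomials, see~\cite{CGP}.

In this paper, we remove the restriction to binomials from the global stability theorem (Section~\ref{sec:stability}).
Theorem~\ref{thm:main} is a necessary and sufficient condition for a class that contains all planar power-law systems, with no genericity assumption on the exponents.
For power-law systems, it reduces to explicit inequalities (Corollary~\ref{cor:power}).
Next, we answer the question on bifurcating limit cycles for two binomials (Section~\ref{sec:cyc}).
The bound is exactly two, and Theorem~\ref{thm:cyc} tells where it is attained.
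The proof also yields the center conditions of~\cite{BHMR} without computer algebra.
We do not obtain a bound for the total number of limit cycles.
In Appendix~A, we show by an example that the stability criterion does not carry over to mass-action systems in which a rate constant enters both equations.

We begin by passing to logarithmic coordinates and recording the transformations that will shorten the proofs.

\section{Planar power-law systems}

Write $\R_+=(0,\infty)$ and $x^g=x_1^{g_1}x_2^{g_2}$. We study
\begin{equation} \label{ode:power}
\dot x_i=\sum_{g\in G_i}k_{i,g}\,x^g-\sum_{g\in H_i}k_{i,g}\,x^g, \qquad i=1,2,
\end{equation}
on $\R^2_+$. Here $G_i,H_i\subset\R^2$ are finite sets with $G_i\cap H_i=\emptyset$, and all $k_{i,g}$ are positive.
We take the four sets to be nonempty, since otherwise there is no asymptotically stable equilibrium.

\subsection{Exponential form}

In the coordinates $z=(u,v)=(\log x_1,\log x_2)$, the ODE~\eqref{ode:power} is a special case of
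\begin{equation} \label{ode:exp}
\dot z=F(z)=\sum_{j=1}^m k_j\,\e^{P_j\cdot z}\,w_j, \qquad z\in\R^2 .
\end{equation}
The exponents $P_j=(a_j,b_j)$ and the nonzero vectors $w_j=(c_j,d_j)$ are fixed, and $k\in\R^m_+$ varies.
For the ODE~\eqref{ode:power}, the exponents run through the sets
\begin{equation} \label{eq:S}
S_1=G_1-e_1,\quad S_2=H_1-e_1,\quad S_3=G_2-e_2,\quad S_4=H_2-e_2,
\end{equation}
with the vectors $e_1,-e_1,e_2,-e_2$, respectively, where $e_1,e_2$ is the standard basis.
Arbitrary vectors $w_j$ correspond to the generalized Lotka--Volterra systems of~\cite{RCY}.

Exponents may be repeated, but we assume that no monomial can cancel:
\begin{equation} \label{eq:nocancel}
w(P):=\sum_{j\colon P_j=P}k_jw_j\neq0 \quad\text{for all } P\in\{P_1,\dots,P_m\} \text{ and all } k\in\R^m_+ .
\end{equation}
This holds for the ODE~\eqref{ode:power}.
It is no loss of generality for the ODE~\eqref{ode:exp} either.
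The range of each $w(P)$ is a finite union of rays, open sectors of angle less than $\pi$, and possibly $\{0\}$.
Hence every family~\eqref{ode:exp} is a finite union of families that satisfy~\eqref{eq:nocancel}.

For $\lambda\in\R^m$, put
\[
W\lambda=\sum_j\lambda_jw_j,\qquad J(\lambda)=\sum_j\lambda_j\,w_jP_j^{\sf T},
\]
and let $\Lambda=\R^m_+\cap\ker W$.
With $\lambda_j(z)=k_j\e^{P_j\cdot z}$, we have $F(z)=W\lambda(z)$ and $DF(z)=J(\lambda(z))$.
Thus the Jacobian matrix at any equilibrium is $J(\lambda)$ for some $\lambda\in\Lambda$.
Every such matrix occurs, namely at the origin for $k=\lambda$.

\subsection{Symmetry operations} \label{subsec:sym}

A rotation or reflection of the plane acts on all $P_j$ and $w_j$ simultaneously.
Subtracting $\xi\in\R^2$ from all exponents multiplies $F$ by $\e^{-\xi\cdot z}$ and leaves the oriented orbits unchanged. Note that
\begin{equation} \label{eq:div}
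\dive\bigl(\e^{-\xi\cdot z}F\bigr)=\sum_jk_j\,\e^{(P_j-\xi)\cdot z}\;w_j\cdot(P_j-\xi).
\end{equation}
The conditions in Theorem~\ref{thm:main} below are invariant under these operations.
When we look in a direction $\theta\neq0$, we may therefore assume
\begin{equation} \label{eq:normal}
\theta=(1,0) \quad\text{and}\quad \max_ja_j=0 .
\end{equation}

\section{Global stability} \label{sec:stability}

As usual, an equilibrium is \emph{globally asymptotically stable} if it is Lyapunov stable and attracts every solution.
Boundedness of a solution always refers to its maximal forward interval of existence.

The existence of an equilibrium requires $\Lambda\neq\emptyset$.
Its asymptotic stability requires that the $w_j$ span $\R^2$, since otherwise there is a linear first integral.
Together, these two conditions say that the $w_j$ \emph{positively span} $\R^2$.
We treat local stability first. Dulac functions of the form $\e^{-\xi\cdot z}$ are taken from~\cite[Lemma~4]{BHMR}.

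\begin{prop} \label{prop:local}
Let the $w_j$ positively span $\R^2$.
If all equilibria of the ODE~\eqref{ode:exp} are asymptotically stable for all $k$, then
\begin{equation} \label{eq:trdet}
\tr J(\lambda)<0 \quad\text{and}\quad \det J(\lambda)\geq0 \quad\text{for all }\lambda\in\Lambda .
\end{equation}
Conversely, \eqref{eq:trdet} implies the following for every $k$.
\begin{enumerate}[\rm(a)]
\item For some $\xi\in\R^2$, the field $\e^{-\xi\cdot z}F$ has negative divergence everywhere. In particular, there is no periodic orbit.
\item If the set of equilibria is bounded, then all equilibria are asymptotically stable.
\end{enumerate}
\end{prop}

\begin{proof}
Stability gives $\tr J\leq0$ and $\det J\geq0$ on $\Lambda$.
Suppose that the linear function $\tr J(\lambda)=\sum_j\lambda_j\,w_j\cdot P_j$ has a zero in $\Lambda$.
As $\Lambda$ is open in $\ker W$, the function then vanishes on $\ker W$.
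So there is a $\xi$ with $w_j\cdot P_j=w_j\cdot\xi$ for all $j$.
By~\eqref{eq:div}, the flow of $\e^{-\xi\cdot z}F$ preserves area, which rules out asymptotic stability. This proves~\eqref{eq:trdet}.

(a) By continuity, $\tr J\leq0$ on $\{\lambda\geq0\mid W\lambda=0\}$.
Farkas' lemma provides a $\xi$ with $w_j\cdot(P_j-\xi)\leq0$ for all $j$.
One of these inequalities is strict, because $\sum_j\lambda_j\,w_j\cdot(P_j-\xi)=\tr J(\lambda)<0$ on $\Lambda$. Now use~\eqref{eq:div}.

(b) Let $z^*$ be an equilibrium. We only need to consider the case $\det DF(z^*)=0$.
Let $W^+$ be a linear right inverse of $W$.
For $z$ near $z^*$, the vector $\lambda(z)-W^+F(z)$ lies in $\Lambda$. Hence \eqref{eq:trdet} gives a constant $C$ with
\begin{equation} \label{eq:detineq}
\det DF(z)\geq-C\,|F(z)| \quad\text{near } z^* .
\end{equation}
Choose affine coordinates $(x,y)$ centered at $z^*$ in which $DF(z^*)=\diag(0,-\nu)$ with $\nu>0$.
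Let $F_1,F_2$ be the components of $F$ in these coordinates.
Solve $F_2(x,y(x))=0$ and put $\varphi(x)=F_1(x,y(x))$.
Along this curve, $\det DF=\varphi'\,\partial_yF_2$ and $\partial_yF_2<0$.
So \eqref{eq:detineq} yields $\varphi'\leq C'|\varphi|$ near $0$.

If $\varphi(x)=cx^n+O(x^{n+1})$ with $c\neq0$, this forces $n$ to be odd and $c<0$.
A semi-hyperbolic equilibrium with these properties is an attracting topological node~\cite[Theorem~2.19]{DLA}.

If $\varphi\equiv0$, the equilibria near $z^*$ form a regular arc.
The non-isolated equilibria thus form a one-dimensional manifold, which is closed and bounded.
If it were nonempty, it would contain a simple closed curve on which $F=0$.
This contradicts (a), by the divergence theorem.
\end{proof}

The behaviour at infinity is read off from the convex hull of the exponents.
For $\theta\in\R^2\setminus\{0\}$, let $E(\theta)$ be the set of indices that maximize $P_j\cdot\theta$, and let
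\[
C(\theta)=\Bigl\{\sum_{j\in E(\theta)}\lambda_jw_j \Bigm| \lambda_j>0 \text{ for all } j\in E(\theta)\Bigr\}.
\]
This is the relative interior of a convex cone. If it contains $0$, it is a line or the whole plane.
We call $\theta$ an \emph{escape direction} if
\begin{enumerate}
\item[(E1)] $\theta\in C(\theta)$, or
\item[(E2)] $C(\theta)$ is a line $L$ with $\theta\notin L$, and some index that maximizes $P_j\cdot\theta$ within $\{j\mid w_j\notin L\}$ satisfies $w_j\in L+\R_+\theta$.
\end{enumerate}
In (E2), the leading terms can balance each other, and the next relevant terms can push outwards.
Tests of this type go back to the endotactic networks of Craciun, Nazarov, and Pantea~\cite{CNP}.
Only finitely many $\theta$ need to be checked: the directions parallel to some $w_j$ or orthogonal to some nonzero $P_i-P_j$, and one direction in each sector between them.

We can now state the main result.

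\begin{thm} \label{thm:main}
For the ODE~\eqref{ode:exp} with~\eqref{eq:nocancel}, statements {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}[\rm(i)]
\item For every $k\in\R^m_+$, there is a globally asymptotically stable equilibrium.
\item
\begin{enumerate}[\rm(a)]
\item The vectors $w_j$ positively span $\R^2$,
\item $\tr J(\lambda)<0$ and $\det J(\lambda)\geq0$ for all $\lambda\in\Lambda$, and
\item there is no escape direction.
\end{enumerate}
\end{enumerate}
\end{thm}

Existence and uniqueness of the equilibrium are part of the conclusion.
Condition (c) is needed even for generic exponents.
For example, take the exponents $(0,0)$, $(1,0)$, $(0,1)$ with the vectors $(-3,-1)$, $(-4,-2)$, $(7,3)$.
Then $\Lambda=\R_+(1,1,1)$, and $J(1,1,1)$ has trace $-1$ and determinant $2$, but $\theta=w_1$ satisfies (E1).

For power-law systems, we use the sets~\eqref{eq:S} and their support functions $h_i(\theta)=\max_{P\in S_i}P\cdot\theta$.

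\begin{cor} \label{cor:power}
The ODE~\eqref{ode:power} has a globally asymptotically stable positive equilibrium for all positive coefficients if and only if the following conditions hold.
\begin{enumerate}[\rm(a)]
\item For every choice of $(a_i,b_i)\in S_i$, $i=1,\dots,4$,
\[
a_1\leq a_2,\qquad b_3\leq b_4,\qquad \det\begin{pmatrix}a_1-a_2&b_1-b_2\\a_3-a_4&b_3-b_4\end{pmatrix}\geq0,
\]
and for some choice, $a_1<a_2$ or $b_3<b_4$.
\item No $\theta\neq0$ satisfies both $h_1(\theta)=h_2(\theta)$ and $h_3(\theta)=h_4(\theta)$.
\item At $\theta=\pm e_1$, the equality $h_1=h_2$ implies $h_1\leq\max(h_3,h_4)$. \\
At $\theta=\pm e_2$, the equality $h_3=h_4$ implies $h_3\leq\max(h_1,h_2)$.
\end{enumerate}
\end{cor}

If the three inequalities in (a) are always strict, then (b) and (c) hold automatically.
If the $S_i$ are singletons, then (b) says that the determinant is nonzero.
In that case, (c) says that $a_1$ lies between $a_3$ and $a_4$ if $a_1=a_2$, and that $b_3$ lies between $b_1$ and $b_2$ if $b_3=b_4$.
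This is \cite[Theorem~3]{BHMR}.

It also follows that the ODE~\eqref{ode:power} is globally stable for all coefficients if every S-system formed from its monomials is.
The converse fails, as the terms of $\dot u=1+\e^{-u}-\e^u-\e^v$, $\dot v=1-\e^v$ show.

Three lemmas prepare the proof of Theorem~\ref{thm:main}.
Lemma~\ref{lem:escape} shows that condition (c) is necessary.
Lemma~\ref{lem:direction} assigns a direction to each unbounded solution, by a Rolle-type argument in the manner of Khovanskii~\cite{Kh}.
Lemma~\ref{lem:open} describes the unbounded solutions that condition (c) does not exclude directly.

\begin{lem} \label{lem:escape}
If there is an escape direction, then the ODE~\eqref{ode:exp} has an unbounded solution for some $k$.
\end{lem}

\begin{proof}
Assume~\eqref{eq:normal} and write $E=E(\theta)=\{j\mid a_j=0\}$.

In case (E1), choose $k$ with $\sum_{j\in E}k_jw_j=(1,0)$.
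Let $\eta=\e^{-\varepsilon u}$, where $0<\varepsilon<|a_j|$ for all $j\notin E$.
Writing $\e^{a_ju}=|\eta|^{|a_j|/\varepsilon}$ for $j\notin E$ extends the ODE to a $C^1$ system for $(\eta,v)\in\R^2$.
The origin is an equilibrium of this system, with Jacobian matrix $\diag(-\varepsilon,*)$.
The tangent space of its stable manifold contains the $\eta$-axis.
So some solution with $\eta>0$ converges to the origin, and $u\to\infty$ along it.

In case (E2), let $\ell$ be the linear form with kernel $L$ and $\ell(\theta)=1$.
Since $C(\theta)=L$ is not horizontal, there are $i,j\in E$ with $d_i>0>d_j$.
By~\eqref{eq:nocancel}, $b_i\neq b_j$.
Take $k_id_i=-k_jd_j=1$ and let the other coefficients in $E$ be small.
Then, for large $u$, the signs of $\dot v$ on the lines $v=1$ and $v=-1$ are opposite.
Next, let the coefficient of the index in (E2) be large compared with the remaining ones.
The terms with vectors in $L$ do not contribute to $\ell(F)$.
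Hence, for large $U$, we have $\ell(F)>0$ on the half-strip
\[
\{z\mid \ell(z)\geq U,\ |v|\leq1\}.
\]
The flow crosses its two horizontal sides either both inwards or both outwards.
In the first case, the half-strip is forward invariant.
In the second case, the points of the base segment that leave through the upper side and through the lower side form two disjoint, nonempty, relatively open sets.
These cannot cover the segment.
In both cases, some solution stays in the half-strip. It is unbounded because $\ell(F)>0$ there.
\end{proof}

\begin{lem} \label{lem:direction}
Let $\e^{-\xi\cdot z}F$ have negative divergence, and let $z(t)$ be an unbounded solution.
Then, for every linear form $\ell$, the function $\ell(\dot z(t))$ vanishes identically or has finitely many zeros with $t\geq0$.
Moreover, $\dot z/|\dot z|$ converges.
\end{lem}

\begin{proof}
We first show that the solution meets a transversal $C^1$ arc at most once.
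Otherwise, a piece of the orbit and a subarc form a Jordan curve.
The outward flux of $\e^{-\xi\cdot z}F$ through this curve is negative, and only the subarc contributes to it.
So $F$ points inwards along the subarc.
The enclosed compact set is then forward invariant, and the solution is bounded, a contradiction.

Suppose that $\ell\circ F\not\equiv0$.
The real field with the exponential function is o-minimal~\cite{Wilkie}.
Therefore, every planar set with empty interior that is definable in it is a finite union of points and definable $C^1$ arcs~\cite[Chapter~7]{vdD}.
We apply this to $\{\ell\circ F=0\}$ and subdivide the arcs, so that on each of them $F$ is everywhere transversal or everywhere tangent.
The solution meets each of the points and each transversal arc at most once.
If it meets a tangent arc, it follows this arc for some time, and $\ell(\dot z)\equiv0$ by analyticity.

The limit set of $\dot z/|\dot z|$ is a connected subset of the unit circle.
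If it contained an arc, then some $\ell(\dot z)$ would change sign infinitely often.
\end{proof}

\begin{lem} \label{lem:open}
Assume statement {\rm(ii)} of Theorem~\ref{thm:main}, and let $\Omega_k$ be the set of initial points of unbounded solutions.
\begin{enumerate}[\rm(a)]
\item For every $k$, the set of equilibria is bounded.
\item For every $k$, the set $\Omega_k$ is open.
\item If $\Omega_k$ is nonempty for one $k$, then it is nonempty for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume~\eqref{eq:normal}, write $E=E(\theta)$, and let $z=(u,v)$ tend to infinity with $u\to\infty$ and $v=o(u)$.
We make two observations.

\emph{First, let $v\to v^*\in\R$.} Then
\[
F(z)\to F^*=\sum_{j\in E}k_j\e^{b_jv^*}w_j\in C(\theta).
\]
Since (E1) fails, $F^*$ is not a positive multiple of $\theta$.
If $F^*=0$, then $C(\theta)$ is a line $L$ with $\theta\notin L$.
Let $\ell$ be the linear form with kernel $L$ and $\ell(\theta)=1$. The sum
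\[
\ell(F(z))=\sum_{j\colon w_j\notin L}k_j\,\e^{a_ju+b_jv}\,\ell(w_j)
\]
is not empty. Since (E2) fails, its terms with the largest $a_j$ are all negative.
So $\ell(F(z))<0$ eventually.
In either case, $F(z)$ is eventually nonzero, and its direction does not tend to $\theta$.

\emph{Second, let $v\to-\infty$.}
Let $P$ be the exponent $P_j$, $j\in E$, with the smallest second coordinate.
We shift the exponents so that $P=0$, which preserves~\eqref{eq:normal}.
All other monomials tend to zero, so $F(z)\to w(P)\neq0$.
The case $v\to+\infty$ reduces to this one by a reflection.

An unbounded sequence of equilibria would have a subsequence to which one of the observations applies. This proves (a).

Now consider an unbounded solution.
By Proposition~\ref{prop:local}(a) and Lemma~\ref{lem:direction}, we may assume that $\dot z/|\dot z|\to\theta=(1,0)$ and that $v$ is eventually monotonic.
Then $u\to\infty$ and $v=o(u)$.
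The first observation excludes a finite limit of $v$.
So we may assume that $v\to-\infty$, $P=0$, and $w(P)=(c,0)$ with $c>0$.
Fix $\varepsilon>0$ with $a_j+\varepsilon|b_j|\leq-\varepsilon$ for all $j\notin E$.
Then the terms with $j\notin E$ are $O(\e^{-\varepsilon u})$ in the sector $|v|\leq\varepsilon u$.

If $d_j\geq0$ for all $j\in E$, then eventually $dv/du\geq-C\e^{-\varepsilon u}$ along the solution, contrary to $v\to-\infty$.
So $d_j<0$ for some $j\in E$.
If also $d_i>0$ for some $i\in E$, then $\theta$ is interior to the cone generated by $w(P)$, $w_i$, $w_j$, and (E1) holds.
Thus
\begin{equation} \label{eq:config}
d_j\leq0 \text{ for all } j\in E, \text{ with at least one strict inequality.}
\end{equation}
Since $w(P)$ is horizontal, all $w_j$ with $P_j=P$ are horizontal.
By~\eqref{eq:nocancel}, they all point to the right.
Hence $w(P)=(c,0)$ with $c=c(k)>0$ for \emph{every} $k$.

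For arbitrary $k$, consider
\[
R=\{(u,v)\mid u\geq U,\ -\varepsilon u\leq v\leq-V\}.
\]
If $V$ is large and $U\geq V/\varepsilon$, then $F$ is so close to $(c,0)$ on $R$ that $\dot u>c/2$ and $\dot v+\varepsilon\dot u>0$.
By~\eqref{eq:config}, we can increase $U$ so that $\dot v<0$ on the side $v=-V$.
Then $R$ is forward invariant and $R\subseteq\Omega_k$, which proves (c).
For the original $k$, the given solution enters the interior of $R$.
So do all solutions that start close to it, which proves (b).
\end{proof}

The remaining step combines negative divergence with the connectedness of the plane, an idea that goes back to Olech~\cite{Olech}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Condition (a) was noted at the start of the section, (b) follows from Proposition~\ref{prop:local}, and (c) follows from Lemma~\ref{lem:escape}.

Assume (ii) and fix $k$.
By Lemma~\ref{lem:open}(a) and Proposition~\ref{prop:local}, all equilibria are asymptotically stable and there is no periodic orbit.
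By the Poincar\'e--Bendixson theorem, every bounded solution converges to an equilibrium.
So $\R^2$ is the disjoint union of $\Omega_k$ and the basins of attraction.
All these sets are open, and hence exactly one of them is nonempty.

For $k\in\Lambda$, the origin is an equilibrium, and so $\Omega_k=\emptyset$.
By Lemma~\ref{lem:open}(c), $\Omega_k=\emptyset$ for all $k$.
Therefore, for all $k$, a single basin fills the plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The vectors $\pm e_1,\pm e_2$ positively span $\R^2$.
The matrices $J(\lambda)$, $\lambda\in\Lambda$, are those with rows $\gamma_1(Q_1-Q_2)$ and $\gamma_2(Q_3-Q_4)$.
Here $\gamma_1,\gamma_2>0$, and $Q_i$ is a convex combination of the points of $S_i$ with positive weights.
The diagonal entries and the determinant are affine in each $Q_i$.
Hence \eqref{eq:trdet} is equivalent to (a).
Assuming (a), we show that an escape direction exists if and only if (b) or (c) fails.

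If (c) fails at $\theta$, then $C(\theta)=\R\theta$ and (E1) holds.
If (b) fails at $\theta$, then $C(\theta)$ is the plane or a coordinate axis.
In the latter case, both unit vectors of the other axis occur among the maximizers in (E2).
So (E1) or (E2) holds.

Conversely, let $\theta$ be an escape direction.
Using the symmetries of the square, we assume $\theta_1>0$ and $\theta_2\geq0$.
Each of (E1) and (E2) implies $h_1(\theta)\geq h_2(\theta)$, and also $h_3(\theta)\geq h_4(\theta)$ if $\theta_2>0$.

Let $\theta_2>0$. Choose $Q_i\in S_i$ with $Q_i\cdot\theta=h_i(\theta)$, and put $p=Q_1-Q_2\neq0$ and $q=Q_3-Q_4\neq0$.
Since $p_1\leq0$ and $q_2\leq0$, we have
\[
p_2\theta_2\geq|p_1|\theta_1 \quad\text{and}\quad q_1\theta_1\geq|q_2|\theta_2 .
\]
In particular, $p_2,q_1>0$.
A strict inequality in either place would give $p_1q_2-p_2q_1<0$, contrary to (a).
So $p\cdot\theta=q\cdot\theta=0$, and (b) fails.

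Let $\theta=e_1$. Then (a) gives $h_1(\theta)\leq h_2(\theta)$, so equality holds.
In case (E2), the line $L$ is vertical, and (b) fails.
In case (E1), either both or none of $\pm e_2$ occur among the $w_j$, $j\in E(\theta)$.
Accordingly, (b) or (c) fails.
\end{proof}

\section{The cyclicity problem} \label{sec:cyc}

The \emph{cyclicity} of an equilibrium is the largest $n$ such that arbitrarily small changes of the coefficients and exponents can produce $n$ limit cycles arbitrarily close to it.

We now return to two binomials.
After a translation and a scaling of $u$ and $v$, a planar S-system with an isolated equilibrium becomes
\begin{equation} \label{ode:S}
\dot u=\e^{P_1\cdot z}-\e^{P_2\cdot z},\qquad \dot v=\e^{P_3\cdot z}-\e^{P_4\cdot z},
\end{equation}
see~\cite[Section~2]{BHMR}.
Small changes of the original parameters correspond to arbitrary small changes of $P_1,\dots,P_4$.
The Jacobian matrix $J$ at the origin has rows $P_1-P_2$ and $P_3-P_4$, and $\det J\neq0$.
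So we can define $p,q\in\R$ by
\[
P_1+P_2-P_3-P_4=p\,(P_1-P_2)-q\,(P_3-P_4).
\]
We put
\[
A=p^2-1,\qquad B=q^2-1,\qquad \kappa=|J_{12}|\,A-|J_{21}|\,B .
\]

\subsection{The return map} \label{subsec:return}

Let $X=\frac12(P_1-P_2)\cdot z$ and $Y=\frac12(P_3-P_4)\cdot z$.
Up to a positive factor, the ODE~\eqref{ode:S} reads
\begin{equation} \label{ode:fg}
\begin{pmatrix}\dot X\\ \dot Y\end{pmatrix}=J\begin{pmatrix}f(X)\\ g(Y)\end{pmatrix},
\qquad f(X)=\e^{pX}\sinh X,\quad g(Y)=\e^{qY}\sinh Y .
\end{equation}
We work near parameter values with $\tr J=0$ and $\det J>0$. There $J_{12}J_{21}<0$.
The reflection $Y\mapsto-Y$ changes the signs of $J_{12}$, $J_{21}$, and $q$. So we may write
\[
J=\begin{pmatrix}\alpha&-\beta\\ \gamma&\tau-\alpha\end{pmatrix} \quad\text{with } \beta,\gamma>0 .
\]
The free parameters are $\tau,\alpha,\beta,\gamma,p,q$. We have $\kappa=\beta A-\gamma B$, and we set $\delta=\beta-\gamma$.

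Let $\Phi$ and $\Psi$ be the primitives of $f$ and $g$ that vanish at $0$.
Integrating $f''=2pf'-Af$ and $g''=2qg'-Bg$ gives
\begin{equation} \label{eq:fprime}
f'=1+2pf-A\Phi,\qquad g'=1+2qg-B\Psi .
\end{equation}
Let $F$ now denote the right hand side of~\eqref{ode:fg}.
Define $\mu=\e^{-\xi_1X-\xi_2Y}$ by $(\xi_1,\xi_2)J=(2\alpha p,\,2(\tau-\alpha)q)$.
By~\eqref{eq:fprime}, the terms linear in $f$ and $g$ drop out of the divergence:
\[
\mu^{-1}\dive(\mu F)=\tau-\alpha A\,\Phi(X)-(\tau-\alpha)B\,\Psi(Y).
\]

For small $r>0$, the solution through $(r,0)$ returns to the positive $X$-axis at a point $(\Pi(r),0)$ after a time $T(r)$.
Let $\chi(r)=\int_0^r\mu(X,0)\,\gamma f(X)\,dX$ be the flux of $\mu F$ through the axis, and let $\Delta(r)=\chi(\Pi(r))-\chi(r)$.
Small periodic orbits correspond to positive zeros of $\Delta$.
We have $\Delta(0)=0$, and Liouville's formula gives
\begin{equation} \label{eq:liouville}
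\Delta'(r)=\chi'(r)\bigl(\e^{D(r)}-1\bigr),\qquad D(r)=\int_0^{T}\mu^{-1}\dive(\mu F)\,dt .
\end{equation}
With $I_1=\int_0^T\Phi\,dt$, $I_2=\int_0^T\Psi\,dt$, and $N=\gamma I_1-\beta I_2$, we obtain
\begin{equation} \label{eq:D}
D=\tau\,(T-BI_2)-\frac{\alpha}{\beta}\,(\kappa I_1+BN).
\end{equation}
Passing to polar coordinates shows that all these functions are analytic in $r$ and the parameters, including at $r=0$.
Moreover, $T(0)>0$, $I_2=O(r^2)$, and $I_1=\iota r^2+O(r^3)$ with $\iota>0$.

\subsection{Main result}

\begin{thm} \label{thm:cyc}
Let $\det J\neq0$. Within the class of planar S-systems, the cyclicity of the origin of the ODE~\eqref{ode:S} is
\begin{itemize}
\item $0$ if $\det J<0$ or $\tr J\neq0$,
\item $1$ if $\det J>0$, $\tr J=0$, and $\kappa\neq0$,
\item $2$ if $\det J>0$, $\tr J=0$, and $\kappa=0$.
\end{itemize}
In particular, at most two limit cycles bifurcate from the equilibrium when it is a center.
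\end{thm}

The proof rests on the following description of $N$, which is established in Subsection~\ref{subsec:focal}.

\begin{lem} \label{lem:N}
Let $\tau=0$.
\begin{enumerate}[\rm(a)]
\item If $\delta=0$ and $p=\pm q$, then $N\equiv0$.
\item We have $N=(n_1\kappa+n_2\delta)\,r^4+O(r^5)$, where $n_1$ and $n_2$ are analytic in the parameters and $n_2>0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
In the first case, the origin is hyperbolic.
So we fix a base point in parameter space with $\tau=0$ and $\det J>0$.
We consider germs of analytic functions of $r$ and the parameters, at $r=0$ and this point.

We claim that the remainder in Lemma~\ref{lem:N}(b) has the form $r^5(\kappa R_1+\delta R_2)$ with $R_1,R_2$ analytic.
This is clear if $\delta\neq0$ at the base point.
Otherwise, note that $\kappa=\beta(p^2-q^2)+\delta B$.
By Lemma~\ref{lem:N}(a), the restriction of the remainder to $\delta=0$ vanishes for $p=q$ and for $p=-q$.
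It is therefore divisible by $p^2-q^2$, and the claim follows.

Further, $N-N|_{\tau=0}$ is divisible by $\tau r^2$. Inserting this into~\eqref{eq:D}, we get
\begin{equation} \label{eq:bautin}
D=\tau\,U_0-\alpha\kappa\,r^2U_1-\alpha B\delta\,r^4U_2 ,
\end{equation}
where $U_0,U_1,U_2$ are analytic and positive.

\emph{Upper bounds.} We use Bautin's scheme of division and differentiation~\cite{Bautin}.
If $\tau=\alpha\kappa=\alpha B\delta=0$, then $\Delta\equiv0$ and there is no small limit cycle.
Otherwise, divide \eqref{eq:bautin} by $U_0$ and differentiate in $r$.
Then divide by $(r^2U_1/U_0)'$ and differentiate again.
The result is $-\alpha B\delta\,r$ times a positive function.
By Rolle's theorem, $D$ has at most two zeros in $(0,r_0)$, where $r_0$ is uniform near the base point.
(If $\alpha B\delta=0$, the procedure stops earlier.)
By~\eqref{eq:liouville} and $\Delta(0)=0$, the same bound holds for $\Delta$.
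If $\kappa\neq0$ at the base point, we write
\[
D=\tau U_0-\alpha r^2\,(\kappa U_1+B\delta r^2U_2).
\]
The bracket does not vanish, and one step of the scheme gives the bound $1$.

\emph{Lower bounds.}
For small $r>0$, the sign of $\Delta$ is that of the first nonzero number among $\tau$, $-\alpha\kappa$, $-\alpha B\delta$.
If $\kappa\neq0$, we first make $\alpha\neq0$ and then take a small $\tau$ with the sign of $\alpha\kappa$.
This creates a sign change of $\Delta$.

If $\kappa=0$, we first arrange $\alpha B\delta\neq0$ while keeping $\tau=\kappa=0$.
The parameter $\alpha$ is free.
If $B\neq0$, we move $p$ slightly so that $A\neq B$, and set $\gamma=\beta A/B$.
If $B=0$, then $A=0$ as well.
In this case, we make $\beta\neq\gamma$ and move $p,q$ so that $(A,B)$ is a small nonzero multiple of $(\gamma,\beta)$.
Now a small change of $\gamma$ gives $\alpha\kappa$ the sign opposite to that of $\alpha B\delta$.
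A still smaller $\tau$ with the sign of $\alpha\kappa$ then yields two sign changes of $\Delta$, as close to $0$ as we wish.
As $\Delta$ is analytic, its sign changes are limit cycles.
\end{proof}

By~\eqref{eq:bautin}, the origin is a center exactly when $\det J>0$ and $\tau=\alpha\kappa=\alpha B\delta=0$.
For $\tau=0$, the solutions are $\alpha=0$, or $p^2=q^2=1$, or $\beta=\gamma$ and $p=\pm q$.
These are the cases S, I1--I4, and R1--R2 of~\cite[Theorem~6]{BHMR}.
All centers of types I and R have cyclicity two.
A center of type S has cyclicity two if $\kappa=0$, and one otherwise.

\subsection{Computation of the focal values} \label{subsec:focal}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
(a) For $p=\pm q$, the ODE~\eqref{ode:fg} is invariant under $(X,Y,t)\mapsto(\pm Y,\pm X,-t)$, and $\Psi(Y)=\Phi(\pm Y)$.
So the small orbits are closed and symmetric, and $I_1=I_2$.

(b) The claim concerns Taylor coefficients in $r$, which are continuous in the parameters.
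So it suffices to treat $\alpha\neq0$.
Put
\[
\omega=\sqrt{\beta\gamma-\alpha^2},\qquad x=f(X),\qquad y=g(Y),\qquad m_{ij}=\int_0^Tx^iy^j\,dt .
\]
By~\eqref{eq:fprime},
\[
\dot x=(1+2px+O(x^2))(\alpha x-\beta y),\qquad \dot y=(1+2qy+O(y^2))(\gamma x-\alpha y).
\]
From $d\Phi/dx=x/(1+2px-A\Phi)$, we find
\begin{equation} \label{eq:Phi}
\Phi=\tfrac12x^2-\tfrac23p\,x^3+\bigl(p^2+\tfrac18A\bigr)x^4+O(x^5),
\end{equation}
and likewise for $\Psi$, with $y,q,B$ in place of $x,p,A$.

\emph{Fourth moments.} Up to $O(r^2)$, the solution is
\[
x=\rho\sqrt\beta\,\cos(\omega t+\phi_0),\qquad y=\rho\sqrt\gamma\,\cos(\omega t+\phi_0-\phi),
\]
where $\rho=r\sqrt\gamma/\omega$ and $(\cos\phi,\sin\phi)=(\alpha,\omega)/\sqrt{\beta\gamma}$.
In particular, $N=O(r^3)$.
From now on, $\equiv$ means equality modulo $O(r^5)$. With $\sigma=\pi\rho^4/(4\omega)$,
\[
(m_{40},m_{31},m_{22},m_{13},m_{04})\equiv\sigma\,(3\beta^2,\ 3\alpha\beta,\ \beta\gamma+2\alpha^2,\ 3\alpha\gamma,\ 3\gamma^2).
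\]

\emph{Second moments.}
By~\eqref{eq:liouville}, \eqref{eq:D}, and $N=O(r^3)$, we have $\Delta\equiv-\alpha\kappa\gamma\iota\,r^4/(4\beta)$.
Hence $\Pi(r)-r=O(r^3)$.
The time derivative of $\gamma\Phi+\beta\Psi$ is $\alpha(\gamma x^2-\beta y^2)$.
Its increment over one turn is $\gamma\int_r^{\Pi(r)}f\,dX\equiv\Delta$. Therefore,
\[
\gamma m_{20}-\beta m_{02}\equiv-\frac{\gamma\iota}{4\beta}\,\kappa\,r^4 .
\]

\emph{Third moments.}
Since $\Pi(r)-r=O(r^3)$, a function that vanishes to third order at the origin has increment $O(r^5)$ over one turn.
For the functions $\int_0^Xf^2$, $\int_0^Yg^2$, $x^2y$, and $xy^2$, this gives
\[
\alpha m_{30}\equiv\beta m_{21},\qquad \alpha m_{03}\equiv\gamma m_{12},
\]
and
\begin{align*}
\gamma m_{30}+\alpha m_{21}-2\beta m_{12}&\equiv-4p(\alpha m_{31}-\beta m_{22})-2q(\gamma m_{31}-\alpha m_{22})\\
&\equiv4\omega^2(p\beta-q\alpha)\,\sigma,\\
\beta m_{03}+\alpha m_{12}-2\gamma m_{21}&\equiv2p(\alpha m_{22}-\beta m_{13})+4q(\gamma m_{22}-\alpha m_{13})\\
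&\equiv4\omega^2(q\gamma-p\alpha)\,\sigma .
\end{align*}
Eliminating $m_{21}$ and $m_{12}$ leaves a linear system with determinant $\omega^4/(\beta\gamma)\neq0$. Its solution is
\[
m_{30}\equiv4\beta(p\beta+q\alpha)\,\sigma,\qquad m_{03}\equiv4\gamma(q\gamma+p\alpha)\,\sigma .
\]

We insert these moments into $N=\gamma I_1-\beta I_2$, using~\eqref{eq:Phi} and $\beta p^2-\gamma q^2=\kappa+\delta$:
\begin{align*}
N&\equiv\tfrac12(\gamma m_{20}-\beta m_{02})+\beta\gamma\sigma\Bigl[\bigl(3-\tfrac83\bigr)(\beta p^2-\gamma q^2)+\tfrac38\kappa\Bigr]\\
&\equiv\Bigl(\tfrac{17}{24}\beta\gamma\sigma-\frac{\gamma\iota}{8\beta}\,r^4\Bigr)\kappa+\tfrac13\beta\gamma\sigma\,\delta .
\end{align*}
This is the claim, with $n_2=\pi\beta\gamma^3/(12\omega^5)$.
\end{proof}

\appendix

\subsection*{Appendix A: Mass-action systems}

By Proposition~\ref{prop:local}, local stability for all coefficients excludes periodic orbits of the ODE~\eqref{ode:exp}.
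In a mass-action system, a reaction that changes both species contributes two terms to~\eqref{ode:exp}, with different exponents but the same rate constant.
Corollary~\ref{cor:power} is then still a sufficient condition for global stability, provided that no monomial occurs with both signs in one equation.
However, the Jacobian matrices and the behaviour at infinity no longer decide the question.

\begin{prop}
Consider the mass-action system
\[
{\sf X}+{\sf Y}\rightleftharpoons{\sf 0},\qquad 3{\sf X}+{\sf Y}\rightleftharpoons2{\sf X}+2{\sf Y},\qquad 2{\sf X}\rightleftharpoons3{\sf X}.
\]
For all rate constants, it is permanent and every positive equilibrium is linearly stable.
For some rate constants, it has a periodic orbit.
\end{prop}

\begin{proof}
Weakly reversible mass-action systems with two species are permanent~\cite{CNP}.

The forward reactions have the vectors $w_1=(-1,-1)$, $w_2=(-1,1)$, $w_3=(1,0)$.
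At a positive equilibrium $(x,y)$, the three net rates are $s\,(1,1,2)$ for some $s\in\R$.
Let $\psi_j>0$ be the backward rates.
The Jacobian matrix is $M\diag(1/x,1/y)$, where
\[
M=s\begin{pmatrix}0&-2\\2&0\end{pmatrix}-\sum_{j=1}^3\psi_j\,w_jw_j^{\sf T}.
\]
The symmetric part of $M$ is negative definite.
So $M$ has negative diagonal entries and positive determinant, and the equilibrium is linearly stable.

Now let the forward rate constants be $1,1,2$, and set the backward ones to zero for the moment.
After division by $x^2y$, the ODE is
\[
\dot x=\frac2y-x-\frac1x,\qquad \dot y=x-\frac1x .
\]
Near $(1,1)$, the solutions turn anticlockwise, and the divergence equals $-\dot y/x$.
Follow the solution through $(1+r,1)$ for one turn, and close it by a segment of the line $y=1$.
Let $K$ be the enclosed compact set. By Green's theorem, the integral of the divergence over this turn is
\[
-\oint_{\partial K}\frac{dy}{x}=\iint_K\frac{dx\,dy}{x^2}>0 .
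\]
This holds for all small $r>0$.
By Liouville's formula, as in~\eqref{eq:liouville}, the solution returns to the right of its starting point.

For fixed $r$, this property persists when the backward rate constants are positive and small.
The corresponding set $K$ is then backward invariant.
The $\alpha$-limit set of $(1+r,1)$ lies in $K$.
It contains no equilibrium, since all equilibria are asymptotically stable.
By the Poincar\'e--Bendixson theorem, it is a periodic orbit.
\end{proof}

\end{document}
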